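\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Bi-Hamiltonian lifts of systems with quadratic in momenta first integrals: existence and the least number of Casimirs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient condition is found for a Liouville integrable system with quadratic in momenta first integrals to have a natural Gel'fand-Zakharevich lift with prescribed chains. Neither separability nor commutativity of the Killing tensors is assumed. For geodesic systems the same condition governs all lifts that are smooth near the zero section. If every chain contains at least two of the integrals, the condition is the pointwise solvability of a linear algebraic system, and one Casimir suffices precisely for Benenti systems. Finally, for every $k$-hole deformation of the Benenti class, the least number of Casimirs is computed among all lifts polynomial in momenta.
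\end{abstract}

\tableofcontents

\section{Introduction}

The study of integrable systems with quadratic in momenta first integrals goes back to St\"ackel \cite{St}, who in 1891 described those separable in orthogonal coordinates. In 1934 Eisenhart \cite{Ei} expressed this description through Killing tensors. In 1992 Benenti \cite{Be} singled out the systems whose integrals are all generated by one special conformal Killing tensor.

The link with the bi-Hamiltonian systems of Gel'fand and Zakharevich (GZ) \cite{GZ} came later. Ibort, Magri and Marmo \cite{IMM} lifted Benenti systems to GZ systems with one Casimir; see also \cite{CST}. Falqui and Pedroni \cite{FP} developed a separability theory for those GZ pencils which can be projected onto a symplectic leaf. B\l aszak \cite{B03} showed that the systems with separation curves
\begin{equation}
H_1\xi^{s_1}+\dots+H_n\xi^{s_n}=\tfrac12 f(\xi)\mu^2+\gamma(\xi),\qquad s_1>\dots>s_n=0,\quad s_a\in\mathbb Z, \label{curve}
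\end{equation}
are $k$-hole deformations of Benenti systems. He lifted them to GZ form, with one Casimir for each maximal run of consecutive exponents. The deformations were then identified as St\"ackel transforms \cite{SB}, the lift was extended to all St\"ackel systems \cite{B09}, and multi-Hamiltonian versions were obtained in \cite{MB,BM}. All these constructions start from a separable system and produce some lift of it.

Recently, Bolsinov, Konyaev and Matveev \cite{BKM1,BKM2} described the nondegenerate quadratic systems whose Killing tensors commute as operators but need not be diagonalizable. A central step in \cite{BKM2} is that certain operators, built algebraically from the Killing tensors, have vanishing Nijenhuis torsion.

In this paper we decide which lifts a given quadratic system has. The lengths of the chains are the essential point, because every integrable system has a trivial lift with $n$ Casimirs (Corollary \ref{c:len}). Our main result, Theorems \ref{t:main} and \ref{t:alg}, is an existence criterion for prescribed chains. It holds in any signature, and it assumes neither separability, nor commutativity of the Killing tensors, nor projectability of the pencil. When no chain has length one, the criterion contains no derivatives: the Jacobi identity and the vanishing of the torsion follow from linear algebraic relations among the Killing tensors. We deduce a converse of the theorem of \cite{IMM}, and lifts with $n-1$ Casimirs for the systems of \cite{BKM2}. For the systems (\ref{curve}), with arbitrary $f$ and $\gamma$, we prove that the least number of Casimirs of a lift polynomial in momenta is
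\begin{equation}
n-\max_{d\ge1}\#\{(a,b):\ s_a-s_b=d\}. \label{formula}
\end{equation}
The lift of \cite{B03} corresponds to $d=1$ and is in general not minimal. We know of no earlier lower bound for the number of Casimirs of these systems.

The paper is arranged as follows. Section 2 fixes the classes of systems and lifts. Section 3 contains the existence criterion. In Section 4 we apply it to Benenti systems and to systems with commuting Killing tensors. Section 5 treats polynomial lifts of St\"ackel systems, and Section 6 determines the least number of Casimirs. Examples are collected in Section 7.

\section{Gel'fand-Zakharevich lifts of quadratic systems}

\subsection{Basic definitions}

All objects are smooth. For a bivector $\pi$ we write $\{\Phi,\Psi\}_\pi=\langle d\Phi,\pi\,d\Psi\rangle$, and we use the convention $(X\wedge Z)\,d\Psi=Z(\Psi)X-X(\Psi)Z$. Let $Q$ be a manifold of dimension $n\ge2$. Let $\theta_0$ be the canonical Poisson tensor on $T^*Q$, with bracket $\{q^i,p_j\}_0=\delta^i_j$.

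By a \emph{quadratic system} we mean $n$ functions in involution
\begin{equation}
H_a=E_a+V_a(q),\qquad E_a=\tfrac12\,p^TA_a(q)\,p,\qquad A_a=A_a^T,\qquad a=1,\dots,n,
\end{equation}
such that for every $q$
\begin{equation}
\det J\not\equiv0\ \text{ as a polynomial in }p,\qquad J=(A_1p,\dots,A_np). \label{nondeg}
\end{equation}
This is the nondegeneracy condition of \cite{BKM2}. It implies that $(q,H)$ are local coordinates on a dense open set, that the $A_a(q)$ are linearly independent, and that their images span $T_qQ$. The functions $E_a$ form the \emph{geodesic part} of the system.

We call an $n$-tuple $U=(U_a(q))$ an \emph{admissible potential} if
\begin{equation}
A_a\,dU_b=A_b\,dU_a,\qquad a,b=1,\dots,n. \label{adm}
\end{equation}
This is equivalent to $\{E_a,U_b\}_0+\{U_a,E_b\}_0=0$. Separating degrees in $p$, we see that the $H_a$ are in involution if and only if the $E_a$ are and $V$ is admissible.

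An \emph{arrangement of type} $(n_1,\dots,n_m)$, where $n_j\ge1$ and $\sum n_j=n$, is a basis of the real linear span of $H_1,\dots,H_n$, labelled as
\[
H_a=H^{(j)}_r,\qquad a=(j,r),\qquad j=1,\dots,m,\quad r=1,\dots,n_j.
\]
The indices $(j,1)$ are called \emph{initial}. We put $a^+=(j,r+1)$, and quantities with the index $(j,n_j+1)$ are zero. Let $c_1,\dots,c_m$ be coordinates on $\mathbb R^m$, and let $\pi_0$ be the trivial extension of $\theta_0$ to $\mathcal M=T^*Q\times\mathbb R^m$.

\begin{definition}
A \emph{lift with $m$ Casimirs} of an arranged system consists of a Poisson tensor $\pi_1$ compatible with $\pi_0$ and of functions $h^{(j)}_r$, given on an open subset of $\mathcal M$ meeting the leaf $c=0$, such that $h_0^{(j)}=c_j$, $h_a|_{c=0}=H_a$ and
\begin{equation}
\pi_1\,dh^{(j)}_r=\pi_0\,dh^{(j)}_{r+1},\qquad r=0,\dots,n_j,\quad j=1,\dots,m. \label{chain}
\end{equation}
\end{definition}

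Relations (\ref{chain}) say that $h^{(j)}(\xi)=\sum_{r=0}^{n_j}h^{(j)}_r\xi^{n_j-r}$ is a Casimir of the pencil $\pi_\xi=\pi_1-\xi\pi_0$. Hence $(\xi-\eta)\{h^{(j)}(\xi),h^{(k)}(\eta)\}_0=0$, so all $h_r^{(j)}$ are in involution.

A $(1,1)$-tensor $L$ on $Q$ defines the bivector $\theta_L=-\mathcal L_Y\theta_0$, where $\mathcal L$ is the Lie derivative and $Y=\sum p_kL^k_i\,\partial/\partial p_i$. Its bracket is
\begin{equation}
\{\Phi,\Psi\}_L=\{Y\Phi,\Psi\}_0+\{\Phi,Y\Psi\}_0-Y\{\Phi,\Psi\}_0. \label{Lbr}
\end{equation}
In particular,
\[
\{q^i,q^j\}_L=0,\qquad \{q^i,p_j\}_L=L^i_j,\qquad \{p_i,p_j\}_L=\sum_kp_k(\partial_jL^k_i-\partial_iL^k_j).
\]

\begin{definition}
A lift is \emph{defined near the zero section} if its domain contains the set $p=0$, $c=0$. It is \emph{polynomial} if its domain contains the leaf $c=0$ and, on this leaf, the components of $\pi_1$ and the derivatives $\partial h_a/\partial c_k$ are polynomials in $p$, of any degree. It is \emph{natural} if it is given on all of $\mathcal M$ by
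\begin{equation}
h_a=H_a+\sum_k\alpha_{ak}(q)c_k,\qquad \pi_1=\theta_L+\sum_kX_k\wedge\frac{\partial}{\partial c_k},\qquad X_k=\pi_0\,dh_1^{(k)}. \label{natural}
\end{equation}
\end{definition}

Natural lifts are polynomial. The lifts of \cite{IMM,B03} are natural.

\begin{remark}
Some regularity must be required. Near a point where the $dH_a$ are independent, complete the $H_a$ to canonical coordinates $(t_a,H_a)$ and put $h_a=H_a$. The constant tensor $\sum_j\sum_{r=0}^{n_j-1}\partial/\partial t^{(j)}_{r+1}\wedge\partial/\partial h^{(j)}_r$ then gives a local lift for every arrangement.
\end{remark}

\subsection{Control matrices}

For $q\in Q$ let $\mathcal A_q$ be the set of endomorphisms $u$ of $T_qQ$ such that
\begin{equation}
uA_a=\sum_bF(u)_{ab}A_b,\qquad a=1,\dots,n,
\end{equation}
for some matrix $F(u)$. This matrix is unique, and in analogy with \cite{FP} we call it the \emph{control matrix} of $u$.

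\begin{lemma}\label{l:alg}
$\mathcal A_q$ is a commutative algebra with unit, and $F$ is an injective homomorphism. Moreover $uJ=JF(u)^T$, so $u$ is similar to $F(u)^T$.
\end{lemma}

\begin{proof}
If $u,v\in\mathcal A_q$, then $uv\in\mathcal A_q$ and $F(uv)=F(v)F(u)$. The tensors $uA_a$ are symmetric, that is, $uA_a=A_au^T$. Therefore $uvA_a=A_av^Tu^T=vuA_a$. Since the images of the $A_a$ span $T_qQ$, we get $uv=vu$. The relation $uJ=JF(u)^T$ is the definition applied to $p$, and $J$ is invertible for some $p$.
\end{proof}

\section{Existence of bi-Hamiltonian lifts}

\subsection{Algebraic chains}

For a given arrangement consider the equations
\begin{equation}
LA_a=A_{a^+}-\sum_{k=1}^m\alpha_{ak}A^{(k)}_1\qquad\text{for all }a. \label{ac}
\end{equation}
At each point of $Q$ they form a linear algebraic system for $L$ and $\alpha$. Let $\varepsilon_a$ be the standard basis of $\mathbb R^n$. Then (\ref{ac}) says that $L\in\mathcal A_q$ and
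\begin{equation}
F(L)\,\varepsilon_{(j,r+1)}=\varepsilon_{(j,r)},\qquad 1\le r<n_j. \label{shift}
\end{equation}
The remaining, initial, columns of $F(L)$ are the columns of $-\alpha$.

\begin{theorem}\label{t:main}
For an arranged quadratic system the following are equivalent:
\begin{description}
\item[(i)] its geodesic part has a lift defined near the zero section;
\item[(ii)] equations (\ref{ac}) have a smooth solution $(L,\alpha)$ on $Q$ such that every column of $\alpha$ is an admissible potential;
\item[(iii)] the system has a natural lift.
\end{description}
Every solution as in (ii) defines a natural lift by (\ref{natural}). Its tensor $L$ has vanishing Nijenhuis torsion, and $\pi_\xi$ has rank $2n$ for all $\xi\in\mathbb C$ wherever $\det J\neq0$.
\end{theorem}

\begin{proof}
\emph{(i) or (iii) implies (ii).} By (\ref{chain}) with $r=0$, we have $\{q^i,c_k\}_{\pi_1}=(A_1^{(k)}p)^i$ on the leaf $c=0$. Pairing the other relations (\ref{chain}) with $dq^i$ on this leaf gives
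\begin{equation}
\sum_l\{q^i,q^l\}_{\pi_1}\frac{\partial H_a}{\partial q^l}+\sum_l\{q^i,p_l\}_{\pi_1}(A_ap)^l
=(A_{a^+}p)^i-\sum_k\frac{\partial h_a}{\partial c_k}(A^{(k)}_1p)^i. \label{qpart}
\end{equation}
In case (i) we have $H_a=E_a$, so the first sum is $O(|p|^2)$. In case (iii) that sum vanishes. In both cases the terms linear in $p$ give (\ref{ac}), with
\[
L^i_l=\{q^i,p_l\}_{\pi_1}\big|_{p=0,\,c=0},\qquad \alpha_{ak}=\frac{\partial h_a}{\partial c_k}\Big|_{p=0,\,c=0}.
\]
Now differentiate $\{h_a,h_b\}_0=0$ with respect to $c_k$ at $c=0$. In both cases the terms linear in $p$ give $\{E_a,\alpha_{bk}\}_0+\{\alpha_{ak},E_b\}_0=0$. So the columns of $\alpha$ are admissible.

\emph{(ii) implies (iii).} Define $h_a$ and $\pi_1$ by (\ref{natural}) and write $F=F(L)$. Then $h_a=E_a+U_a$, where $U$ is admissible for every $c$. Thus $\{h_a,h_b\}_0=0$.

Every column of $F$ is admissible, being either constant or a column of $-\alpha$. Since $YE_a=p^TLA_ap=2\sum_dF_{ad}E_d$, formula (\ref{Lbr}) gives
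\[
\{E_a,E_b\}_L=2\sum_dE_d\big(\{F_{ad},E_b\}_0+\{E_a,F_{bd}\}_0\big)=0.
\]
Next, $LA_b$ is symmetric, so $\{U_a,E_b\}_L=\langle p,LA_b\,dU_a\rangle$. By (\ref{adm}) this expression is symmetric in $a,b$. Together with $\{U_a,U_b\}_L=0$ this gives $\{h_a,h_b\}_L=0$.

Consider the vector field $\theta_L\,dh_a-\sum_bF_{ab}\,\pi_0\,dh_b$. It annihilates all $h_b$ and all $c_k$, and by (\ref{ac}) it annihilates all $q^i$. These functions are local coordinates on a dense open set, so the field is zero:
\begin{equation}
\theta_L\,dh_a=\pi_0\,dh_{a^+}-\sum_k\alpha_{ak}X_k. \label{qbh}
\end{equation}
As $X_k(h_a)=0$ and $\partial h_a/\partial c_k=\alpha_{ak}$, we obtain $\pi_1dh_a=\pi_0dh_{a^+}$. Also $\pi_1dc_k=X_k$. This proves (\ref{chain}).

For any function $\Phi$ one has $\mathcal L_{\Phi\,\partial/\partial c_k}\pi_0=-(\pi_0d\Phi)\wedge\partial/\partial c_k$. Therefore
\[
\pi_1=-\mathcal L_\tau\pi_0,\qquad \tau=Y+\sum_kh_1^{(k)}\frac{\partial}{\partial c_k}.
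\]
Applying $\mathcal L_\tau$ to the Schouten bracket $[\pi_0,\pi_0]_S=0$ gives $[\pi_0,\pi_1]_S=0$; for this device see \cite{Se}. Consequently the trivector $T=[\pi_\xi,\pi_\xi]_S$ does not depend on $\xi$. The Jacobi identity for $\pi_\xi$ holds trivially when one argument is $h^{(j)}(\xi)$, whose bracket with every function vanishes. Comparing powers of $\xi$, we get $T(dh^{(j)}_r,\cdot,\cdot)=0$ for $r=0,\dots,n_j$. Moreover $T(dq^i,dq^k,dq^l)=0$, because $\{q^i,q^k\}_{\pi_1}=0$. Using the coordinates $(q,h,c)$ once more, we conclude that $T=0$. So $\pi_1$ is Poisson and (iii) holds.

\emph{(ii) implies (i).} Condition (ii) does not involve $V$, so the construction just given applies with $V=0$.

It remains to prove the last assertions. The Jacobi identity for $\pi_1$ on the functions $q^k,p_i,p_j$ reads
\[
\sum_l\Big(L^l_i\partial_lL^k_j-L^l_j\partial_lL^k_i-L^k_l(\partial_iL^l_j-\partial_jL^l_i)\Big)=0,
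\]
which is the vanishing of the torsion. Finally, take the $2n$ functions $q^i$ and $h^{(j)}_r$, $0\le r<n_j$. The matrix of their $\pi_\xi$-brackets has zero diagonal blocks. Its off-diagonal block has the columns $(A^{(j)}_{r+1}-\xi A^{(j)}_r)p$, where $A_0^{(j)}=0$, and is invertible together with $J$. So the rank is at least $2n$. It is at most $2n$, since the $m$ differentials $dh^{(j)}(\xi)$ are independent and lie in the kernel.
\end{proof}

Natural lifts project onto the leaf $c=0$ along the fields $\partial/\partial c_k$, with the quasi-bi-Hamiltonian chain (\ref{qbh}). Thus for geodesic systems the projectability assumed in \cite{FP,B03} can always be achieved, without changing the arrangement.

\subsection{The pointwise criterion}

We now show that the differential condition in (ii) is usually a consequence of the algebraic one.

\begin{lemma}\label{l:key}
Let $L$ be a smooth tensor field with $L(q)\in\mathcal A_q$ for all $q$, and let $F=F(L)$. Fix $q_0\in Q$. Let $\mathcal T$ be the space of constant vectors $t\in\mathbb R^n$ for which $U=Ft$ satisfies (\ref{adm}) at $q_0$. Then $F(u)\mathcal T\subset\mathcal T$ for every $u\in\mathcal A_{q_0}$.
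\end{lemma}

\begin{proof}
Choose $p_0$ with $\det J(q_0,p_0)\ne0$. Near this point solve $E_a(q,p)=e_a$ in the form $p=P(q,e)$. We regard $P$ as a one-form on $Q$ with parameters $e\in\mathbb R^n$, and $d$ acts on $q$ only. The level sets of $E$ are Lagrangian, so $dP=0$. Also, $P$ is homogeneous of degree $1/2$ in $e$.

Subscripts will denote derivatives with respect to $e$ along constant vectors, and $P_b=\partial P/\partial e_b$. Differentiating $E_b(q,P)=e_b$ gives $\langle P_t,A_bP\rangle=t_b$. Pairing with the basis $A_bP$, we find
\begin{equation}
u^TP_t=P_{F(u)t},\qquad u\in\mathcal A_q. \label{uP}
\end{equation}
Differentiating twice more, we get $u^TP_{s,t,v}=P_{F(u)s,t,v}$. The left side is symmetric in $s,t,v$, so $F(u)$ may be moved from one subscript to another.

Put $\beta=d(L^TP)$. By (\ref{uP}) and $dP_b=0$,
\begin{equation}
\beta_s=\sum_bd(Fs)_b\wedge P_b. \label{beta}
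\end{equation}
For $U=Ft$ this gives $\beta_t(A_aP,A_bP)=\langle P,A_a\,dU_b-A_b\,dU_a\rangle$. As $e$ varies, $P(q_0,e)$ fills an open set of covectors. Hence $t\in\mathcal T$ if and only if $\beta_t(q_0,e)=0$ for all $e$.

Now work at $q_0$ and put $B=F(u)$, $u\in\mathcal A_{q_0}$. All expressions are multilinear in the subscripts, so after differentiation we may substitute $e$ or $Be$ for a subscript. Both $P$ and $\beta$ have degree $1/2$ in $e$, and Euler's identity gives
\[
P_{b,t,e}=-\tfrac32P_{b,t},\qquad \beta_{e,t,v}=-\tfrac32\beta_{t,v},\qquad \beta_{e,t}=-\tfrac12\beta_t.
\]
Thus $P_{b,t,Be}=P_{b,Bt,e}=-\frac32P_{b,Bt}$. Inserting this into the derivatives of (\ref{beta}), we obtain $\beta_{s,t,Be}=-\frac32\beta_{s,Bt}$. For $s=e$ this becomes
\begin{equation}
\beta_{Bt}=-2\,\beta_{t,Be}.
\end{equation}
If $t\in\mathcal T$, then $\beta_t$ vanishes identically in $e$, and so does its derivative on the right. Therefore $Bt\in\mathcal T$.
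\end{proof}

\begin{theorem}\label{t:alg}
Suppose that at every $q\in Q$ equations (\ref{ac}) are solvable and
\begin{equation}
\text{the vectors }F(u)\varepsilon_a\ \ (u\in\mathcal A_q,\ a\text{ not initial})\ \text{ span }\mathbb R^n. \label{gen}
\end{equation}
Then the solution is unique and smooth, and it satisfies condition (ii) of Theorem \ref{t:main}.

In particular, let all $n_j\ge2$. Then the conditions of Theorem \ref{t:main} hold if and only if the linear system (\ref{ac}) is solvable at each point of $Q$, and the natural lift is then unique.
\end{theorem}

\begin{proof}
A solution of the homogeneous system associated with (\ref{ac}) is an element $v\in\mathcal A_q$ with $F(v)\varepsilon_a=0$ for all non-initial $a$. By Lemma \ref{l:alg}, $F(v)$ annihilates all the vectors (\ref{gen}). So $F(v)=0$ and $v=0$. Thus the linear system has an injective matrix depending smoothly on $q$, and its solution is unique and smooth.

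By (\ref{shift}), the non-initial columns of $F(L)$ are constant. Hence at any point the space $\mathcal T$ of Lemma \ref{l:key} contains the non-initial $\varepsilon_a$. By that lemma and (\ref{gen}), $\mathcal T=\mathbb R^n$. So all columns of $F(L)$ are admissible.

If all $n_j\ge2$ and $L$ solves (\ref{ac}), then $\varepsilon_{(j,1)}=F(L)\varepsilon_{(j,2)}$ for every $j$, and (\ref{gen}) holds. Finally, by (\ref{qpart}) the data $(L,\alpha)$ of any natural lift solve (\ref{ac}), which gives uniqueness.
\end{proof}

The assumption $n_j\ge2$ cannot be omitted from the second statement; see Section \ref{s:short}.

\section{Benenti systems and commuting Killing tensors}

We begin with the two extreme values of $m$.

\begin{corollary}\label{c:len}
Every quadratic system has a natural lift with $n$ Casimirs. If the conditions of Theorem \ref{t:main} hold for the type $(n_1,\dots,n_m)$, then $n_j\le\dim\mathcal A_q$ for all $j$ and $q$.
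\end{corollary}

\begin{proof}
For the type $(1,\dots,1)$ take $L=0$ and $\alpha=0$. In general, induction on (\ref{ac}) shows that for $s<n_j$ the tensor $L^sA^{(j)}_1$ equals $A^{(j)}_{s+1}$ plus a combination of tensors $A^{(k)}_r$ with $r\le s$. Hence $I,L,\dots,L^{n_j-1}$ are linearly independent.
\end{proof}

The first statement does not use the form of the $H_a$: for any integrable system, $\pi_1=\sum X_k\wedge\partial/\partial c_k$ and $h_a=H_a$ define a lift with $n$ Casimirs.

\begin{theorem}\label{t:ben}
For an arrangement with $m=1$, the conditions of Theorem \ref{t:main} hold if and only if $G=A_1$ is invertible and
\begin{equation}
\sum_{r=1}^nA_r\xi^{n-r}=\mathrm{cof}(\xi I-L)\,G \label{cof}
\end{equation}
for some tensor $L$, where $\mathrm{cof}(M)M=(\det M)I$. This $L$ is a special conformal Killing tensor of $G$, with complex eigenvalues and Jordan blocks allowed. Thus the system is of Benenti type.
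\end{theorem}

\begin{proof}
For $m=1$, equations (\ref{ac}) are equivalent to
\[
(\xi I-L)\sum_rA_r\xi^{n-r}=\Big(\xi^n+\sum_r\alpha_r\xi^{n-r}\Big)A_1.
\]
The matrix $F(L)$ is a companion matrix of the polynomial on the right. By Lemma \ref{l:alg} this polynomial is $\det(\xi I-L)$, and (\ref{cof}) follows. Since $LA_1=A_1L^T$, the images of all $A_r$ lie in the image of $A_1$. So $A_1$ is invertible. Conversely, (\ref{cof}) implies (\ref{ac}), and Theorem \ref{t:alg} applies because $n\ge2$.

The torsion of $L$ vanishes by Theorem \ref{t:main}. The function $\overline L=\frac12p^TLGp$ equals $E_2+(\mathrm{Tr}\,L)E_1$. Hence $\{\overline L,E_1\}_0=\{\mathrm{Tr}\,L,E_1\}_0E_1$, which is the conformal Killing equation with potential $\mathrm{Tr}\,L$.
\end{proof}

That Benenti systems have such lifts is the result of \cite{IMM,CST}. The new part is the converse, in which the pencil lifting the geodesic part is only assumed smooth near the zero section.

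\begin{theorem}\label{t:comm}
Suppose that $G=A_1$ is invertible and that the Killing tensors $K_a=A_aG^{-1}$ commute. Then over a neighbourhood of any point of $Q$ the system has a natural lift with $n-1$ Casimirs.
\end{theorem}

\begin{proof}
At a point $q$ choose $p$ with $J$ invertible, so that the vectors $K_aGp$ form a basis. An operator commuting with all $K_a$ is determined by its value on $Gp$. Therefore the $K_a$ span an algebra, and $K_a\in\mathcal A_q$.

Put $t=J^Tp$. By Lemma \ref{l:alg}, $F(K_a)t=J^TK_a^Tp=J^TG^{-1}A_ap$. These vectors form a basis of $\mathbb R^n$. For this fixed $t$, the $F(K_a)t$ remain a basis at all nearby points.

A constant change of basis of the Hamiltonians conjugates all control matrices. So we may choose an arrangement of type $(2,1,\dots,1)$ with $\varepsilon_{(1,2)}=t$. At each nearby point there is a combination $L$ of the $K_a$ with $F(L)t=\varepsilon_{(1,1)}$. This is (\ref{shift}), and (\ref{gen}) holds as well. Theorem \ref{t:alg} completes the proof.
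\end{proof}

The operator $L$ in this proof belongs to a dual Frobenius algebra in the sense of \cite{BKM2}, where the vanishing of its torsion is proved. We show in Section 6 that $n-1$ cannot be lowered, and in Section \ref{s:top} that commutativity cannot be dropped.

\section{Polynomial lifts of St\"ackel systems}

For St\"ackel systems the obstruction persists for arbitrary potentials and for pencils of arbitrary degree in momenta. Consider the separation conditions
\begin{equation}
\sum_a\varphi_i^a(\lambda_i)H_a=\tfrac12f_i(\lambda_i)\mu_i^2+\gamma_i(\lambda_i),\qquad i=1,\dots,n, \label{sep}
\end{equation}
on a domain $Q$ where all $f_i\ne0$ and the matrix $\varphi$ with rows $\varphi_i$ is invertible. Here $\det J=\prod f_i\mu_i/\det\varphi$, so (\ref{nondeg}) holds. We write (\ref{sep}) in the basis given by an arrangement, and consider the relations
\begin{equation}
\varphi_i^{(j,r)}=g_i\,\varphi_i^{(j,r+1)},\qquad 1\le r<n_j,\quad j=1,\dots,m. \label{scroll}
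\end{equation}
Equivalently, $\varphi_i^{(j,r)}=\sigma_{ij}g_i^{n_j-r}$. The points of this form fill a dense part of an $m$-dimensional \emph{rational normal scroll} in the projective space $\mathbb P^{n-1}$; see \cite{Sc}.

\begin{theorem}\label{t:st}
Let a St\"ackel system (\ref{sep}) and an arrangement be given.
\begin{description}
\item[(a)] If (\ref{scroll}) holds for all $i$ with smooth functions $g_i(\lambda_i)$, then there is a natural lift with $L=\mathrm{diag}(g_1,\dots,g_n)$.
\item[(b)] If the geodesic part has a lift defined near the zero section, then at every point and for every $i$, (\ref{scroll}) holds with some real $g_i$.
\item[(c)] If the system has a polynomial lift, then (\ref{scroll}) holds with some real $g_i$ at every point where $\varphi_i$ and its derivative $\varphi_i'$ are linearly independent.
\end{description}
\end{theorem}

\begin{proof}
Note that $\sum_a\varphi_i^aA_a=f_i\,\partial_i\otimes\partial_i$, where $\partial_i=\partial/\partial\lambda_i$.

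(a) The tensor $L$ belongs to $\mathcal A_q$, with $F(L)=\varphi^{-1}\mathrm{diag}(g_i)\,\varphi$. Relations (\ref{scroll}) give (\ref{shift}). The $b$-th column $U$ of $F(L)$ solves $\sum_a\varphi_i^aU_a=g_i\varphi_i^b$, and the right side depends only on $\lambda_i$. So $U$ is a St\"ackel potential, hence admissible, and Theorem \ref{t:main} applies.

(b) Theorem \ref{t:main} gives a solution $L$ of (\ref{ac}). The tensor $L(\partial_i\otimes\partial_i)$ is symmetric, so $L\partial_i=g_i\partial_i$ for some $g_i$. Thus $\varphi_iF(L)=g_i\varphi_i$. The non-initial components of this equation are (\ref{scroll}).

(c) Fix the point $\lambda$ and the index $i$, and work on the leaf $c=0$. The right side of (\ref{qpart}), taken for the coordinate $\lambda_k$, is $\sum_bF_{ab}\,\partial H_b/\partial\mu_k$. Here $F$ is a matrix polynomial in $\mu$, with non-initial columns as in (\ref{shift}) and initial columns $-\partial h/\partial c_j$. Differentiation of (\ref{sep}) gives
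\[
\sum_a\varphi_i^a\,dH_a=f_i\mu_i\,d\mu_i+R_i\,d\lambda_i,\qquad R_i=\tfrac12f_i'\mu_i^2+\gamma_i'-\sum_a(\varphi_i^a)'H_a.
\]
Multiply (\ref{qpart}) by $\varphi_i^a$ and sum over $a$. With $\Gamma=\varphi F\varphi^{-1}$ we obtain the polynomial identities
\begin{equation}
\{\lambda_k,\lambda_i\}_{\pi_1}R_i+\{\lambda_k,\mu_i\}_{\pi_1}f_i\mu_i=\Gamma_{ik}f_k\mu_k. \label{div}
\end{equation}

Now set $\mu_i=0$ and regard everything as a complex polynomial in the other momenta. Write $\varphi_i'=\sum_l\kappa_l\varphi_l$. By (\ref{sep}), $R_i$ becomes
\[
R=\mathrm{const}-\tfrac12\sum_{l\ne i}\kappa_lf_l\mu_l^2.
\]
By assumption some $\kappa_l$ with $l\neq i$ is nonzero, so $R$ is not constant. Let $R_0$ be an irreducible factor of $R$, and let $k\ne i$. By (\ref{div}), $R$ divides $\mu_k\Gamma_{ik}$. If $R_0$ is not proportional to $\mu_k$, then $R_0$ divides $\Gamma_{ik}$. If it is, then $\mu_k^2$ divides $R$, because $R$ is even in $\mu_k$, and again $R_0$ divides $\Gamma_{ik}$.

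So at a complex zero of $R_0$ all $\Gamma_{ik}$ with $k\neq i$ vanish, that is, $\varphi_iF=\Gamma_{ii}\varphi_i$. The non-initial components of this equation give (\ref{scroll}) with $g_i=\Gamma_{ii}$. Taking real parts makes $g_i$ real.
\end{proof}

When all $g_i'\ne0$, part (a) is the construction of \cite{B09} with the $g_i$ taken as separation coordinates. Parts (b) and (c) are new. The proof of (c) tests the pencil at complex critical points of $(H_1,\dots,H_n)$. The relation between such points and the pencil is the theme of \cite{BO}.

\begin{remark}
The number $g_i$ is determined by (\ref{scroll}) unless all the components involved vanish. Hence it can be chosen smooth on a dense open set of values of $\lambda_i$. So if $\varphi_i,\varphi_i'$ are everywhere independent for all $i$, any polynomial lift can be replaced, over a dense open subset of $Q$, by a natural lift with the same arrangement.
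\end{remark}

\section{The least number of Casimirs}

\subsection{Analytic separation curves}

Let $\varphi_i^a=\varphi^a(\lambda_i)$, where $\varphi^1,\dots,\varphi^n$ are linearly independent real analytic functions on an interval. The functions $f_i\neq0$ and $\gamma_i$ remain arbitrary. Let $W$ be the span of the $\varphi^a$. A change of basis of the Hamiltonians amounts to the dual change of basis in $W$. For a nonconstant real meromorphic function $g$ on the interval put
\begin{equation}
W_g=\{v\in W:\ gv\in W\},\qquad m_0=n-\max_g\dim W_g.
\end{equation}

\begin{theorem}\label{t:min}
Over a dense open subset of $Q$ the system has a natural lift with $m_0$ Casimirs. Over no nonempty open subset of $Q$ does it have a polynomial lift with fewer Casimirs. The same lower bound holds for lifts of the geodesic part defined near the zero section.
\end{theorem}

\begin{proof}
Take $g$ for which the maximum is attained. Consider the maps $v\mapsto v$ and $v\mapsto gv$ from $W_g$ to $W$. Since $g$ is not constant, every nontrivial complex combination of them is injective. By Kronecker's theorem \cite[Ch.~XII]{Ga}, such a pencil is a direct sum of $n-\dim W_g=m_0$ singular blocks of sizes $n_j\times(n_j-1)$, with $n_j\ge1$. This means that $W$ has a basis
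\[
\sigma_jg^s,\qquad 0\le s<n_j,\quad j=1,\dots,m_0.
\]
Theorem \ref{t:st}(a) with $g_i=g(\lambda_i)$ gives the lift wherever all $g(\lambda_i)$ are finite.

Conversely, suppose that a lift of either kind exists with $m<n$ Casimirs. Then $n_j\ge2$ for some $j$. In the basis of $W$ dual to its arrangement, put $g=\varphi^{(j,1)}/\varphi^{(j,2)}$. This function is not constant. So there is an interval of values of $\lambda_1$ on which $\varphi^{(j,2)}\ne0$ and $g'\neq0$, and there $\varphi_1,\varphi_1'$ are independent. By Theorem \ref{t:st}(b) or (c), relations (\ref{scroll}) hold on this interval with $g_1=g$. By analyticity they hold identically. Therefore $W_g$ contains the $n-m$ functions $\varphi^a$ with non-initial $a$, and $m\ge m_0$.
\end{proof}

\subsection{$k$-hole deformations of Benenti systems}

We return to the curves (\ref{curve}). Let $S=\{s_1,\dots,s_n\}$ and
\[
\nu(d)=\#\{s\in S:\ s+d\in S\}.
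\]
Let $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$ be the special conformal Killing tensor of the undeformed Benenti system.

\begin{theorem}\label{t:holes}
For the system (\ref{curve}), with arbitrary $f\neq0$ and $\gamma$, the least number of Casimirs of a polynomial lift is
\[
m_0=n-\max_{d\ge1}\nu(d).
\]
It is attained over all of $Q$ by a natural lift with $L=\Lambda^d$, where $d$ is any maximizing difference.
\end{theorem}

\begin{proof}
Here $W$ is spanned by the monomials $\xi^s$, $s\in S$. If $W_g\ne0$, then $g$ is a rational function. Subtracting a constant from $g$ does not change $W_g$. So we may assume that the order $d$ of $g$ at $\xi=0$ is nonzero. By Gaussian elimination, $W_g$ has a basis whose elements have distinct orders at $0$. Each such order $s$ satisfies $s\in S$ and $s+d\in S$. Hence $\dim W_g\le\nu(|d|)$. For $g=\xi^d$ with $d\ge1$ equality holds, and the formula follows from Theorem \ref{t:min}.

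To obtain the lift, split $S$ into maximal progressions $b_j,b_j+d,\dots,b_j+(n_j-1)d$. There are $n-\nu(d)$ of them. Apply Theorem \ref{t:st}(a) with $g_i=\lambda_i^d$.
\end{proof}

The extended Hamiltonians of this lift satisfy the separation curve
\begin{equation}
\sum_{j=1}^{m_0}\xi^{b_j}\,h^{(j)}(\xi^d)=\tfrac12f(\xi)\mu^2+\gamma(\xi).
\end{equation}
The lift of \cite{B03} has $n-\nu(1)$ Casimirs. It is therefore minimal if and only if $\nu(1)\ge\nu(d)$ for all $d\geq1$. Moreover, $m_0=1$ exactly when $S$ is an arithmetic progression. At the other extreme, $m_0=n-1$ exactly when all positive differences of exponents are distinct, as for $S=\{0,1,3,\dots,2^{n-1}-1\}$. Thus the number $n-1$ in Theorem \ref{t:comm} is optimal for every $n$.

\section{Examples}

\subsection{Deformed H\'enon-Heiles and stationary KdV systems}

The 1-hole deformation of the H\'enon-Heiles system in \cite{B03} has $S=\{0,2\}$ and is lifted there with two Casimirs. One is enough. Writing the coordinates with lower indices, we have
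\[
\Lambda=\begin{pmatrix}q_1&\frac12q_2\\ \frac12q_2&0\end{pmatrix},\qquad L=\Lambda^2,
\]
and the chain consists of $h_0=c$ and
\begin{align*}
h_1&=\frac{p_1^2+p_2^2}{2q_1}+(1-c)\Big(q_1^2+\frac12q_2^2\Big),\\
h_2&=\frac12q_2p_1p_2-\frac12q_1p_2^2-\frac{q_2^2(p_1^2+p_2^2)}{8q_1}-\frac{1-c}{16}\,q_2^4.
\end{align*}
Its separation curve is $c\xi^4+h_1\xi^2+h_2=\frac12\xi\mu^2+\xi^4$.

The two deformations of the stationary KdV flow in \cite{B03} have $S=\{0,2,3\}$ and $S=\{0,2,4\}$. For the first, the two Casimirs used there are necessary. For the second, three Casimirs can be replaced by one.

A case in which $S$ is not a progression is $S=\{0,2,3,5\}$. Here $\nu(1)=1$ and $\max\nu=\nu(2)=2$. The construction of \cite{B03} gives three Casimirs, while the minimum is two. It is realized by
\[
\xi^3\big(c_1\xi^4+h^{(1)}_1\xi^2+h^{(1)}_2\big)+c_2\xi^4+h^{(2)}_1\xi^2+h^{(2)}_2=\tfrac12f(\xi)\mu^2+\gamma(\xi).
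\]

\subsection{Holomorphic differentials}

Let $C$ be a smooth real projective curve of genus $n\ge2$ with real points. Let $\xi$ be an analytic coordinate on a real arc, and let $\varphi^a(\xi)d\xi$ be a basis of real holomorphic differentials. Denote by $\mathrm{gon}\,C$ the least degree of a nonconstant real rational function on $C$. Then
\begin{equation}
m_0=\mathrm{gon}\,C-1.
\end{equation}
Indeed, if $W_g\neq0$, then $g$ is a real rational function on $C$. Let $D$ be the polar divisor of any such nonconstant function, and let $\ell\ge2$ be the dimension of the space of functions with poles bounded by $D$. The space $W_g$ consists of the holomorphic differentials vanishing on $D$. By the Riemann-Roch theorem,
\[
n-\dim W_g=\deg D-\ell+1.
\]
For $\deg D=\mathrm{gon}\,C$ this is at most $\mathrm{gon}\,C-1$. On the other hand, subtracting $\ell-2$ real points from $D$ leaves at least two independent functions. Their ratio has degree at most $\deg D-\ell+2$. So $n-\dim W_g\ge\mathrm{gon}\,C-1$ for every $g$. The algebraic side of this computation is the classical description of the scrolls containing a canonical curve \cite{Sc}.

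\subsection{Euler top}\label{s:top}

On $T^*SO(3)$ let $M$ be the angular momentum and $x$ a unit vector fixed in space, both written in the body frame. For distinct $a_1,a_2,a_3$ consider
\[
E_1=\tfrac12\sum a_iM_i^2,\qquad E_2=\tfrac12|M|^2,\qquad E_3=\tfrac12(x\cdot M)^2.
\]
In this frame $A_1=\mathrm{diag}(a_i)$, $A_2=I$ and $A_3=xx^T$, and (\ref{nondeg}) holds. An element of $\mathcal A_q$ is symmetric and commutes with $A_1$ and $A_3$. So it is diagonal and has $x$ as an eigenvector. On the dense set $x_1x_2x_3\ne0$ it is therefore scalar. By Corollary \ref{c:len}, every lift of this system defined near the zero section needs three Casimirs.

\subsection{Chains of length one}\label{s:short}

In coordinates $(x,y,z,w)$ with $x\ne y$, define a quadratic system by
\[
xH_1+H_2=\tfrac12p_x^2+p_zp_w,\qquad yH_1+H_2=\tfrac12p_y^2,\qquad H_3=\tfrac12p_z^2,\qquad H_4=\tfrac12p_w^2.
\]
Arrange it in the chains $(H_1,H_2)$, $(H_3)$, $(H_4)$. Three of the four quadratic forms on the right have rank one. Hence $\partial_y,\partial_z,\partial_w$ are eigenvectors of every $u\in\mathcal A_q$. The remaining form then forces $u=\mathrm{diag}(b,b',b,b)$.

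Equations (\ref{ac}) have the unique solution $L=\mathrm{diag}(x,y,x,x)$. The column of $F(L)$ belonging to $H_3$ is $(0,0,x,0)^T$. It is not admissible, since $A_1\,dx\ne0$. So (\ref{ac}) is solvable, but this arrangement has no lift defined near the zero section.

\section{Summary}

A nondegenerate quadratic system has a natural GZ lift with prescribed chains if and only if equations (\ref{ac}) have a smooth solution whose coefficients $\alpha$ are admissible potentials. For geodesic systems this covers all lifts defined near the zero section. If no chain has length one, only the pointwise solvability of (\ref{ac}) has to be checked. One Casimir characterizes the Benenti class, commuting Killing tensors locally allow $n-1$ Casimirs, and in general $n$ may be needed. For St\"ackel systems the condition is that the rows of the St\"ackel matrix lie on a rational normal scroll, and for the $k$-hole deformations of Benenti systems this gives the exact minimum (\ref{formula}).

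Two limits of these results should be noted. The Hamiltonians of a lift are required to restrict to constant linear combinations of the given integrals. Also, for systems with nonzero potentials that are not of St\"ackel type, necessity has been proved only for natural lifts.

\end{document}
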